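\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{org}{Organization}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Polylogarithmic bounds for the lengths of geodesics]{Polylogarithmic bounds for the lengths of geodesics without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simply connected Riemannian $n$-manifold of diameter $d$ on which closed curves of length at most $2d$ contract through curves of length at most $cd$. We prove that if $M$ is rationally hyperbolic, then any two non-conjugate points are joined by $m$ geodesics of length at most $C(n)\,cd\,(\log m)^2$, for every $m\geq2$. Nothing is assumed about curvature or volume, and $C(n)$ is explicit. The factor $cd$ can be replaced by a multiple of $d+\sqrt A$, where $A$ bounds the filling area of short curves. The main step is an alternative that holds for every pair of points and every $s$: either the points are joined by $2^s$ stable geodesics of length $O(scd)$, or every $l$-dimensional family of paths between them can be deformed to paths of length $O((l+1)scd)$.
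\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.-P. Serre from 1951 \cite{Se}, any two points $p,q$ of a closed Riemannian manifold $M$ are joined by infinitely many geodesics. A. Schwarz showed in 1958 that the length of the $m$th one grows at most linearly in $m$ \cite{Sc}. For most simply connected manifolds the true growth is much slower. Recall that such a manifold is \emph{rationally hyperbolic} if $\pi_*(M)\otimes\Q$ is infinite-dimensional. This holds whenever $\chi(M)<0$ or $\dim H_*(M;\Q)>2^n$, where $n=\dim M$ \cite[\S32]{FHT}, and for all $4$-manifolds with $b_2\geq3$. In 1978 M. Gromov proved that the $l$-dimensional homology of the path space is carried by paths of length $O(l)$ \cite{Gr}. On a rationally hyperbolic manifold this homology grows exponentially \cite{FHT82}, so the $m$th geodesic between two non-conjugate points has length $O(\log m)$.

The constants of Schwarz and Gromov depend on the metric in an unspecified way. Gromov's constant is not bounded in terms of the diameter $d$, even on the $2$-sphere \cite{FK,Li}. A. Nabutovsky and R. Rotman nevertheless found $m$ geodesics of length at most $4nm^2d$ on every closed manifold \cite{NR}. I. Beach, H. Contreras Peruyero, R. Rotman and C. Searle obtained the linear bound $m\exp(c\exp G)$ in \cite{BCRS}. There $c$ is the contraction constant in (a) below, and $G$ depends on $n$, on lower bounds for sectional curvature and volume, and on an upper bound for $d$. Both estimates hold for all pairs of points, but on a rationally hyperbolic manifold they are exponentially far from Gromov's.

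We show that Gromov's logarithm can be recovered, up to its square, with no assumption on curvature or volume. Call a number $w$ \emph{admissible} for $M$ in either of the following cases.
\begin{enumerate}
\item[(a)] $w=cd$, where $c\geq2$ and every closed curve of length at most $2d$ is freely homotopic to a point through closed curves of length at most $cd$.
\item[(b)] $w=C_0(d+\sqrt A)$, where every smooth closed curve of length at most $3d$ bounds a smooth singular disc of area at most $A$. Here $C_0\geq6$ is the absolute constant of Lemma \ref{lem:cut}.
\end{enumerate}
A geodesic is \emph{stable} if its Morse index is zero. If $M$ has no nonconstant stable closed geodesic of length at most $2d$, then $3d$ is admissible (see Section \ref{sec:prelim}). Geodesics are counted as constant speed maps $[0,1]\to M$. Two points are \emph{non-conjugate} if they are not conjugate along any geodesic; for each $p$ this is true of almost every $q$. We write $\Omega_{p,q}$ for the space of paths from $p$ to $q$, and $\Omega^L_{p,q}$ for the subspace of paths of length at most $L$.

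The main result is the following.

\begin{Thm}\label{thm:main}
Let $M$ be a closed, simply connected, rationally hyperbolic Riemannian $n$-manifold, and let $w$ be admissible. For every $m\geq2$, any two non-conjugate points of $M$ are joined by at least $m$ geodesics of length at most
$$90\,n^{n+3}\,w\,\lceil\log_2m\rceil^2.$$
\end{Thm}

Thus the number of geodesics of length at most $L$ grows at least exponentially in $\sqrt{L/w}$, at a rate depending only on $n$. The geometric content of the theorem is the next statement, in which neither hyperbolicity nor non-conjugacy is needed.

\begin{Thm}\label{thm:alt}
Let $M$ be a closed simply connected Riemannian manifold and let $w$ be admissible. For any $p,q\in M$ and any integer $s\geq1$, at least one of the following holds.
\begin{enumerate}
\item There are $2^s$ stable geodesics from $p$ to $q$ of length at most $2sw+d$.
\item For every $l$, every map of a finite $l$-dimensional simplicial complex to $\Omega_{p,q}$ is homotopic to a map into $\Omega_{p,q}^{18(l+1)sw}$.
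\end{enumerate}
\end{Thm}

The closest earlier result is the alternative of Nabutovsky and Rotman \cite{NR}. It has the same shape, with $d$ in place of $w$, but it yields about $s$ stable geodesics where Theorem \ref{thm:alt} yields $2^s$. Used in our argument, it would give a bound of order $m\log m$ in Theorem \ref{thm:main}. Morse theory turns Theorem \ref{thm:alt} into a form of Gromov's inequality that holds over any field.

\begin{Cor}\label{cor:betti}
Let $M$ and $w$ be as in Theorem \ref{thm:alt}, and let $F$ be a field. If $2\leq m\leq\sum_{j\leq l}\dim H_j(\Omega M;F)$, then any two non-conjugate points are joined by $m$ geodesics of length at most $18(l+1)\,w\,\lceil\log_2m\rceil$.
\end{Cor}

In dimension four, the hypothesis on all short curves can be replaced by one on finitely many spheres.

\begin{Thm}\label{thm:four}
Let $M$ be a closed simply connected Riemannian $4$-manifold with $b_2\geq3$. Suppose that $H_2(M;\Q)$ is spanned by smooth maps $S^2\to M$ of area at most $A$. For every $m\geq 2$, any two non-conjugate points are joined by $m$ geodesics of length at most $10\,C_0(d+\sqrt A)\lceil\log_2m\rceil^2$.
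\end{Thm}

This applies to every K\"ahler metric on a rational surface with $b_2\geq3$. There $H_2$ is spanned by rational curves, so the bound depends only on the diameter and the K\"ahler class.

These results fall short of a fully uniform version of Gromov's theorem in two respects. We do not know whether $w$ can be replaced by $d$ in Theorem \ref{thm:main}, or whether the exponent $2$ can be lowered to $1$. It cannot be lowered further, because for a fixed metric the average number of geodesics of length at most $L$ grows at most exponentially \cite{Pa}.

\begin{org}
Section \ref{sec:prelim} collects standard facts and outlines the four steps of the proof. The first three steps are carried out in Sections \ref{sec:many}, \ref{sec:based} and \ref{sec:families}. Section \ref{sec:proof} contains the fourth step and the proofs of the results stated above.
\end{org}

\section{Preliminaries and Outline of the Proof}\label{sec:prelim}

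Paths are Lipschitz maps $[0,1]\to M$, and spaces of paths carry the uniform topology. Then $\Omega_{p,q}$ has the weak homotopy type of $\Omega M$. We write $\ell(\alpha)$ for length, $\bar\alpha$ for the reverse of $\alpha$, and $\alpha*\beta$ for concatenation. If $\dist(x,y)<\inj M$, then $[x,y]$ is the minimizing segment, which depends continuously on $x$ and $y$. Note that $\inj M\leq d$.

We write $\alpha\sim_L\beta$ if $\alpha$ and $\beta$ are homotopic, with fixed endpoints, through paths of length at most $L$. A loop is \emph{$L$-trivial} if it is $\sim_L$ to the constant loop at its base point, and such a homotopy is an \emph{$L$-contraction}. Three operations are realized by homotopies that do not increase length: reparametrizing, cancelling a subpath $\alpha*\bar\alpha$, and replacing a subpath shorter than $\inj M$ by the minimizing segment.

If two paths $\alpha,\beta$ are at uniform distance $\epsilon<\inj M$, we compare them by means of the continuous family
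\begin{equation}\label{eq:switch}
\beta|_{[0,t]}*[\beta(t),\alpha(t)]*\alpha|_{[t,1]},\qquad t\in[0,1].
\end{equation}
Its members have length at most $\ell(\alpha)+\ell(\beta)+\epsilon$. If $\alpha$ and $\beta$ are both $\lambda$-Lipschitz, they have length at most $\lambda+\epsilon$. When $\alpha$ and $\beta$ are closed curves, appending $[\alpha(0),\beta(0)]$ gives a family of closed curves, at an additional cost of $\epsilon$.

\begin{Lem}\label{lem:min}
Every $\sim_R$ class in $\Omega_{p,q}^R$ that contains a path of length less than $R$ contains a stable geodesic which is shortest in that class.
\end{Lem}

\begin{proof}
Let $\lambda<R$ be the infimum of length in the class. A minimizing sequence of constant speed paths has a subsequence converging uniformly to a $\lambda$-Lipschitz path $\gamma$. By \eqref{eq:switch}, $\gamma$ belongs to the class, so it has length $\lambda$ and constant speed. Its short subarcs are minimizing, so it is a geodesic. Small smooth variations of $\gamma$ stay in the class because $\lambda<R$, so $\gamma$ is stable.
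\end{proof}

The same proof shows that a closed curve of length at most $2d$ is homotopic, through closed curves of length at most $3d$, either to a point or to a stable closed geodesic of length at most $2d$. This justifies the remark on $w=3d$ in the introduction.

\begin{Lem}\label{lem:morse}
If $p,q$ are non-conjugate, the number of geodesics from $p$ to $q$ of length at most $L$ is at least the rank of $H_*(\Omega^L_{p,q};F)\to H_*(\Omega_{p,q};F)$.
\end{Lem}

\begin{proof}
A compact family in $\Omega^L_{p,q}$ is equicontinuous. Replace its members by inscribed geodesic polygons with a common fine subdivision, reparametrize these with constant speed, and inscribe polygons once more. This deforms the family into a finite-dimensional space of broken geodesics with $\int|\dot\gamma|^2\leq L^2$. By \cite[\S16]{Mi}, a slightly larger sublevel set of the energy has the homotopy type of a complex with one cell for each geodesic of length at most $L$.
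\end{proof}

The proof is organized around the following notion.

\begin{Def}[{\bf Gap}]
Fix $w\geq2d$. A number $K\geq2w$ is a $w$-gap if every $(K+w)$-trivial loop of length at most $w$, based at any point of $M$, is $K$-trivial.
\end{Def}

The argument of \cite{BCRS} uses curvature and volume to convert a free contraction into a based contraction of controlled length. We do not try to control based contractions directly. We show instead that if they must be long, then there are exponentially many stable geodesics.

For the first step, suppose that $s$ suitably spaced numbers all fail to be gaps. This gives $s$ short loops whose contractions require different amounts of length. We show that their $2^s$ ordered subproducts lie in different components of a sublevel set of length. The model is the fact that a strictly increasing chain of $s$ nontrivial subgroups forces a group to have at least $2^s$ elements.

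For the second step, suppose that $K$ is a gap. The length needed to contract a short loop increases by at most $w$ when the loop is moved slightly or is assembled from two others, so it can never cross the gap. When $w$ is admissible, all loops of length at most $2d$ are therefore $K$-trivial.

The third step deduces that $l$-dimensional families of paths can be shortened to length $O((l+1)K)$. The fourth shows that the homology of $\Omega M$ reaches total dimension $2^s$ by degree $O(s)$, with a constant depending only on $n$. Since $K=O(sw)$, both cases give $2^s$ geodesics of length $O(s^2w)$.

\section{Constructing exponentially many stable geodesics}\label{sec:many}

In this section $w$ need not be admissible.

\begin{Lem}\label{lem:many}
Let $w\geq2d$, let $p,q\in M$, and let $s\geq1$ be an integer. Either there is a $w$-gap $K\leq(9s-2)w$, or there are $2^s$ stable geodesics from $p$ to $q$ of length at most $2sw+d$.
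\end{Lem}

\begin{proof}
Put $K_i=(4s+5i-2)w$ for $1\leq i\leq s$, and suppose that no $K_i$ is a $w$-gap. For each $i$ there is then a loop $\gamma_i$ of length at most $w$ that is $(K_i+w)$-trivial but not $K_i$-trivial. Let $\mu_i$ be a minimizing geodesic from $p$ to its base point, and put $g_i=\mu_i*\gamma_i*\bar\mu_i$. Since $2d\leq w$,
\begin{equation}\label{eq:upper}
\ell(g_i)\leq2w\quad\text{and}\quad g_i\text{ is }(K_i+2w)\text{-trivial}.
\end{equation}
If $g_i$ is $L$-trivial, then $\bar\mu_i*g_i*\mu_i$ is $(L+2d)$-trivial, and hence so is $\gamma_i$. Therefore
\begin{equation}\label{eq:lower}
g_i\text{ is not }(K_i-w)\text{-trivial}.
\end{equation}

Let $\mu$ be a minimizing geodesic from $p$ to $q$. For each subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,s\}$, put
$$P_I=g_{i_1}*\dots*g_{i_k}*\mu .$$
These paths have length at most $2sw+d$, which is less than $R=(2s+1)w$. By Lemma \ref{lem:min}, it suffices to show that they lie in different $\sim_R$ classes.

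Suppose that $P_I\sim_RP_J$ with $I\neq J$. Let $i$ be the largest index belonging to exactly one of the two sets, say to $I$. Then
$$P_I=u*g_i*v,\qquad P_J=u'*v,$$
where $v$ is a path from $p$ to $q$, and each of $u,u'$ is a product of loops $g_j$ with distinct indices $j<i$. Since $\ell(u)+\ell(v)\leq R$, we have
\begin{equation}\label{eq:solve}
g_i\ \sim_{2R}\ \bar u*(u*g_i*v)*\bar v\ \sim_{2R}\ \bar u*(u'*v)*\bar v\ \sim_{2R}\ \bar u*u'.
\end{equation}

Now contract the factors $g_j$ and $\bar g_j$ of $\bar u*u'$ one at a time, in order of increasing index, using \eqref{eq:upper}. While a factor of index $j$ is being contracted, there remain at most one other factor of index $j$ and at most two of each index $j+1,\dots,i-1$. The whole loop then has length at most
$$(K_j+2w)+2w+4w(i-1-j)\leq K_{i-1}+4w=K_i-w.$$
Thus $\bar u*u'$ is $(K_i-w)$-trivial. This also holds for $i=1$, when the loop is constant. Since $2R=K_1-w\leq K_i-w$, it follows from \eqref{eq:solve} that $g_i$ is $(K_i-w)$-trivial. This contradicts \eqref{eq:lower}.
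\end{proof}

\section{Bounding the Length of Based Contractions}\label{sec:based}

We now examine the case in which a gap exists. Closed curves are regarded as loops based at the parameter $0$.

\begin{Lem}\label{lem:gap}
Let $K$ be a $w$-gap.
\begin{enumerate}
\item If $\alpha$ and $\beta$ are freely homotopic through closed curves of length at most $w$, and $\alpha$ is $K$-trivial, then so is $\beta$.
\item Let $\alpha_0,\alpha_1,\alpha_2$ be paths with common endpoints such that $\ell(\alpha_i*\bar\alpha_j)\leq w$ for $i\neq j$. If $\alpha_0*\bar\alpha_1$ and $\alpha_1*\bar\alpha_2$ are $K$-trivial, then so is $\alpha_0*\bar\alpha_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case it suffices to find a $(K+w)$-contraction.

(1) After subdividing the homotopy, we may assume that $\alpha$ and $\beta$ are at uniform distance $\epsilon<\inj M\leq w/2$. Put $e=[\beta(0),\alpha(0)]$. Appending $\bar e$ to the family \eqref{eq:switch} shows that $\beta\sim_{2w+2\epsilon}e*\alpha*\bar e$. The latter loop is $(K+2\epsilon)$-trivial, and $2w+2\epsilon\leq K+2\epsilon\leq K+w$.

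(2) We have $\alpha_0*\bar\alpha_2\sim_{2w}(\alpha_0*\bar\alpha_1)*(\alpha_1*\bar\alpha_2)$. Contract the two factors in turn.
\end{proof}

Part (1) will handle hypothesis (a). For hypothesis (b) we must cut a disc of bounded area into small pieces while keeping every boundary short. We use the argument from the proof of the planar separator theorem by N. Alon, P. Seymour and R. Thomas \cite{AST}. A \emph{subdisc} of a triangulated surface is a subcomplex homeomorphic to a disc. To \emph{split} it is to cut it into two subdiscs along a simple edge path that meets its boundary only at the two endpoints.

\begin{Lem}\label{lem:ast}
Let $k\geq1$, and let $\Delta$ be a triangulated disc with fewer than $(k+1)^2$ vertices and at most $4k$ boundary edges. Unless $\Delta$ is a triangle, it can be split into two subdiscs with at most $4k$ boundary edges each.
\end{Lem}

\begin{proof}
Suppose that $\Delta$ is not a triangle and has no such splitting. If some edge path between two boundary vertices were shorter than both boundary arcs between them, a shortest path with this property would give such a splitting. Hence $\partial\Delta$ is isometrically embedded in the $1$-skeleton. In particular, no interior edge joins two boundary vertices. The triangle on a boundary edge therefore has an interior third vertex. Splitting off this triangle lengthens the boundary by one edge, so $\partial\Delta$ must have exactly $4k$ edges.

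Label the boundary vertices $v_j$, $j\in\Z/4k$, in cyclic order. Let $f$ be the graph distance from $v_0$, extended affinely over the triangles. For $1\leq j\leq k$, the set $f=j-\frac12$ is a compact $1$-manifold with exactly two boundary points, so it contains an arc joining them. Each edge met by this arc has one endpoint with $f=j$, and consecutive such endpoints are equal or adjacent. They form an edge path from $v_j$ to $v_{-j}$. These two vertices are at distance $2j$, so at least $2j+1$ vertices satisfy $f=j$. Thus $\Delta$ has at least $\sum_{j=0}^k(2j+1)=(k+1)^2$ vertices, a contradiction.
\end{proof}

\begin{Lem}\label{lem:cut}
There is an absolute constant $C_0\geq6$ with the following property. Let $\Sigma$ be a disc or a sphere, and let $\phi:\Sigma\to M$ be smooth, with area at most $A$ and boundary length at most $3d$. Then $\Sigma$ has a triangulation and a family $\mathcal D$ of subdiscs such that:
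\begin{enumerate}
\item the image of each triangle has diameter and perimeter less than $\inj M$;
\item $\ell(\phi|_{\partial\Delta})\leq C_0(d+\sqrt A)$ for every $\Delta\in\mathcal D$;
\item every member of $\mathcal D$ other than a triangle splits into two members of $\mathcal D$;
\item $\mathcal D$ contains $\Sigma$ if $\Sigma$ is a disc, and the complement of an open triangle if $\Sigma$ is a sphere.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $C$ denote various absolute constants. Add a small Riemannian metric to the pullback of the metric of $M$, approximate the sum by a $2$-bilipschitz piecewise flat metric, and double all lengths. Then $\phi$ is $1$-Lipschitz, and $\Sigma$ has area at most $C(A+d^2)$ and boundary length at most $Cd$.

Cut each flat face along a square grid of mesh $\rho/2$, and take the barycentric subdivision of the resulting cell structure on $\Sigma$. Its triangles have diameter at most $\rho$. Only $O(1/\rho)$ cells meet the original edges as $\rho\to0$. Hence for small $\rho$ there are at most $C(A+d^2)/\rho^2$ vertices and at most $Cd/\rho$ boundary edges, and (1) holds.

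Put $k=\lfloor C_0(d+\sqrt A)/(4\rho)\rfloor$, and let $\mathcal D$ consist of the subdiscs with at most $4k$ boundary edges. Then (2) holds. If $C_0$ is large enough, then (4) holds and $(k+1)^2$ exceeds the number of vertices. Lemma \ref{lem:ast} now gives (3).
\end{proof}

\begin{Lem}\label{lem:based}
If $w$ is admissible and $K$ is a $w$-gap, then every loop of length at most $2d$ is $K$-trivial.
\end{Lem}

\begin{proof}
In case (a) this follows from Lemma \ref{lem:gap}(1).

In case (b), approximate the loop uniformly by a smooth closed curve of length at most $3d$. By \eqref{eq:switch}, the two are homotopic through closed curves of length at most $6d\leq w$. By Lemma \ref{lem:gap}(1), it suffices to treat the smooth curve. Fill it by a disc $\phi$ of area at most $A$, and apply Lemma \ref{lem:cut}. We claim that $\phi|_{\partial\Delta}$ is $K$-trivial for every $\Delta\in\mathcal D$. This statement is independent of the base point, again by Lemma \ref{lem:gap}(1). It holds for triangles, whose perimeters are less than $\inj M$. It follows in general from Lemma \ref{lem:gap}(2), by induction on the number of triangles. Taking $\Delta$ to be the whole disc finishes the proof.
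\end{proof}

\section{Constructing families of short paths}\label{sec:families}

Controlled based contractions of short loops allow one to shorten whole families of paths. This principle is due to Nabutovsky and Rotman \cite{NR}; see also \cite[\S5]{BCRS}. We prove the form that we need. The first lemma follows their argument. In the second, their induction over skeleta is replaced by a division of the time interval according to barycentric coordinates.

Throughout this section we assume that $K\geq3d$ and that every loop at $p$ of length at most $2d$ is $K$-trivial.

\begin{Lem}\label{lem:follow}
For every path $\gamma$ starting at $p$, there is a continuous family of paths $\sigma_t$ from $p$ to $\gamma(t)$, $t\in[0,1]$, with $\ell(\sigma_t)\leq K+2d$.
\end{Lem}

\begin{proof}
There is $\delta\in(0,d]$ such that all loops at $p$ of length at most $2d+\delta$ are $K$-trivial. Otherwise a sequence of constant speed counterexamples would converge uniformly to a $2d$-Lipschitz loop, and \eqref{eq:switch} would show that its late terms are $K$-trivial.

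Divide $\gamma$ into arcs $e_j=\gamma|_{[t_j,t_{j+1}]}$ of length at most $\delta$, and let $\mu_j$ be a minimizing geodesic from $p$ to $\gamma(t_j)$. The loop $\mu_j*e_j*\bar\mu_{j+1}$ is $K$-trivial, so
$$\mu_j*e_j\ \sim_{K+d}\ (\mu_j*e_j*\bar\mu_{j+1})*\mu_{j+1}\ \sim_{K+d}\ \mu_{j+1}.$$
As $t$ runs through $[t_j,t_{j+1}]$, let $\nu_t$ first extend $\mu_j$ along $e_j$ and then follow this homotopy to $\mu_{j+1}$. This defines a continuous family for $t\in[0,1]$. The path $\nu_t$ ends at $\gamma(\theta(t))$, where $\theta$ is continuous and maps each $[t_j,t_{j+1}]$ to itself. Let $\sigma_t$ be $\nu_t$ followed by the arc of $\gamma$ from parameter $\theta(t)$ to parameter $t$.
\end{proof}

\begin{Lem}\label{lem:family}
Let $X$ be a finite $l$-dimensional simplicial complex. Every continuous map $f:X\to\Omega_{p,q}$ is homotopic to a map into $\Omega^{(l+1)(2K+7d)}_{p,q}$.
\end{Lem}

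\begin{proof}
Write $f_x=f(x)$. Subdivide $X$ so that $f_x$ is at uniform distance less than $\inj M$ from $f_v$ whenever $x$ lies in the closed star of a vertex $v$. Let $\sigma^v_t$ be the family given by Lemma \ref{lem:follow} for $f_v$. For $x$ in the closed star of $v$, put
$$\sigma^v_{x,t}=\sigma^v_t*[f_v(t),f_x(t)].$$
This path runs from $p$ to $f_x(t)$, has length at most $K+3d$, and is continuous in $(x,t)$. By compactness there is $\eta>0$ such that, for all $v$ and $x$, the paths $\sigma^v_{x,t}$ and $\sigma^v_{x,t'}$ are at uniform distance less than $\inj M$ whenever $|t-t'|\leq\eta$.

For $t\leq t'$, put $r=\max\{0,1-(t'-t)/\eta\}$ and
$$\tau^v_x(t,t')=\overline{\sigma^v_{x,t}|_{[r,1]}}*[\sigma^v_{x,t}(r),\sigma^v_{x,t'}(r)]*\sigma^v_{x,t'}|_{[r,1]}.$$
The middle segment is defined when $t'-t\leq\eta$, and it is constant at $p$ when $t'-t\geq\eta$. Thus $\tau^v_x(t,t')$ is a path from $f_x(t)$ to $f_x(t')$ of length at most $2K+7d$. It is continuous in $(x,t,t')$, and it is constant when $t=t'$.

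List the vertices of $X$ as $v_1,\dots,v_k$. Let $t_i(x)$ be the sum of the barycentric coordinates of $x$ at $v_1,\dots,v_i$, so that $0=t_0(x)\leq\dots\leq t_k(x)=1$. For $u\in[0,1]$, define $F_u(x)\in\Omega_{p,q}$ as follows. On $[u,1]$ it agrees with $f_x$. On each nondegenerate interval $[ut_{i-1}(x),ut_i(x)]$ it is the path
$$\tau^{v_i}_x\bigl(ut_{i-1}(x),ut_i(x)\bigr),$$
affinely reparametrized. This makes sense, because the interval is nondegenerate only when $x$ lies in the star of $v_i$.

When one of the intervals shrinks to a point $t$, the corresponding piece converges uniformly to the point $f_x(t)$. Hence $F$ is continuous. We have $F_0=f$. At most $l+1$ barycentric coordinates of $x$ are nonzero, so $F_1(x)$ consists of at most $l+1$ pieces.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
If (1) fails, Lemma \ref{lem:many} provides a $w$-gap $K\leq(9s-2)w$. We have $K\geq2w\geq4d$, and by Lemma \ref{lem:based} all loops of length at most $2d$ are $K$-trivial. Since $2K+7d\leq18sw$, Lemma \ref{lem:family} gives (2).
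\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Apply Theorem \ref{thm:alt} with $s=\lceil\log_2m\rceil$. In case (1) we are done. In case (2), note that every homology class of degree $j\leq l$ is carried by a map of a finite $j$-dimensional complex. It therefore comes from $\Omega_{p,q}^{18(l+1)sw}$, and Lemma \ref{lem:morse} applies.
\end{proof}

For Theorem \ref{thm:main} we need the exponential growth of $H_*(\Omega M;\Q)$ with a constant that depends only on $n$. We obtain it by keeping track of constants in the argument of Y. F\'elix, S. Halperin and J.-C. Thomas \cite{FHT82}, \cite[\S33]{FHT}. We use three facts about a closed simply connected $n$-manifold $M$.
\begin{enumerate}
\item[(i)] If $M$ is rationally hyperbolic, then any $n$ consecutive integers greater than $2$ include an $i$ with $\pi_i(M)\otimes\Q\neq0$. This is a theorem of Halperin \cite[Theorem 33.3]{FHT}.
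\item[(ii)] By the mapping theorem \cite[\S28]{FHT}, the $(k-1)$-connected cover of $M$ has rational Lusternik--Schnirelmann category at most that of $M$, hence at most $n/2$. In particular, any product of $n$ classes of positive degree vanishes in its rational cohomology.
\item[(iii)] The Hurewicz map $\pi_{i}(M)\otimes\Q=\pi_{i-1}(\Omega M)\otimes\Q\to H_{i-1}(\Omega M;\Q)$ is injective \cite[\S\S16, 21]{FHT}.
\end{enumerate}

\begin{Lem}\label{lem:growth}
If $M$ is rationally hyperbolic, then for each integer $s\geq1$ there is an $l$ with $l+1\leq5n^{n+3}s$ and $\sum_{j\leq l}\dim H_j(\Omega M;\Q)\geq2^s$.
\end{Lem}

\begin{proof}
Let $\Lambda V$ be the minimal Sullivan model of $M$, so that $\dim V^i=\dim\pi_i(M)\otimes\Q$. Put
$$\lambda(k)=\sum_{i=k}^{2k-2}\dim V^i,\qquad a=n^{n+1}.$$
We claim that if $\lambda(k)\geq n$, then
\begin{equation}\label{eq:step}
\lambda(rk-1)\geq\lambda(k)^r/a\quad\text{for some }r\in\{2,\dots,n\}.
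\end{equation}

The quotient $(\Lambda V^{\geq k},\partial)$ is the minimal model of the $(k-1)$-connected cover. Write $V^{\geq k}=U\oplus W$, where $U$ is the part of degree at most $2k-2$ and $W=V^{\geq 2k-1}$. Decomposable elements have degree at least $2k$, so $\partial U=0$. By (ii), every element of $\Lambda^nU$ is a coboundary.

Let $\pi:\Lambda V^{\geq k}\to\Lambda U$ be the algebra map that kills $W$. Then $\pi\partial$ vanishes on every monomial that does not have exactly one factor from $W$. Hence $\Lambda^nU$ lies in the ideal of $\Lambda U$ generated by $\pi\partial W$. Taking components of word length $n$ gives
$$\Lambda^nU=\sum_{r=2}^n\Lambda^{n-r}U\cdot Z_r,$$
where $Z_r$ is the projection of $\pi\partial W$ to $\Lambda^rU$. A homogeneous $y\in W$ contributes to $Z_r$ only if $rk\leq\deg y+1\leq r(2k-2)$. This forces $rk-1\leq\deg y\leq2(rk-1)-2$, so $\dim Z_r\leq\lambda(rk-1)$. Therefore
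$$\Bigl(\frac{\lambda(k)}n\Bigr)^n\leq\binom{\lambda(k)}n\leq\dim\Lambda^nU\leq\sum_{r=2}^n\lambda(k)^{n-r}\lambda(rk-1),$$
which proves \eqref{eq:step}.

Put $k_0=2an+1$ and $Q_0=1$. By (i), $\lambda(k_0)\geq2a$. Given $k_i$, choose $r$ as in \eqref{eq:step} and put $k_{i+1}=rk_i-1$ and $Q_{i+1}=rQ_i$. By induction,
$$\lambda(k_i)\geq a\,2^{Q_i},\qquad k_i\leq k_0Q_i.$$
The first $i$ with $Q_i\geq s$ satisfies $Q_i\leq ns$. By (iii), the homology of $\Omega M$ in degrees at most $l=2k_i-3$ has dimension at least $\lambda(k_i)\geq2^s$. Finally, $l+1\leq2k_0ns\leq5n^{n+3}s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=\lceil\log_2m\rceil$ and take $l$ from Lemma \ref{lem:growth}. Corollary \ref{cor:betti} gives $m$ geodesics of length at most $18(l+1)ws\leq90\,n^{n+3}ws^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Put $w=C_0(d+\sqrt A)$ and $s=\lceil\log_2m\rceil$. By Lemma \ref{lem:many}, we may assume that there is a $w$-gap $K\leq(9s-2)w$. Put $R=K+2w\leq9sw$, and let $\Pi$ be the image of
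$$H_1(\Omega^R_{p,p};\Z)\longrightarrow H_1(\Omega_{p,p};\Z)\cong\pi_2(M)\cong H_2(M;\Z).$$
Two $(K+w)$-contractions of the same loop together sweep out a sphere. Conjugating by a minimizing geodesic from $p$ shows that its class lies in $\Pi$.

We claim that $\Pi$ contains the class of every smooth $\phi:S^2\to M$ of area at most $A$. Apply Lemma \ref{lem:cut} to $\phi$, and orient all subdiscs as in $S^2$. Call a subdisc $\Delta$ with $\ell(\phi|_{\partial\Delta})\leq w$ \emph{good} if $\phi|_{\partial\Delta}$ has a $(K+w)$-contraction which, glued to $\phi|_\Delta$, gives a class in $\Pi$. Since $K$ is a gap, a good subdisc also has a $K$-contraction of its boundary. By the preceding paragraph, this too gives a class in $\Pi$.

Goodness does not depend on the base vertex. Indeed, conjugating a $K$-contraction by a boundary arc of length at most $w/2$ gives a $(K+w)$-contraction with the same class. Triangles are good, with class zero, because each lies in a ball of radius less than $\inj M$ in which its boundary contracts. If $\Delta\in\mathcal D$ splits into two good subdiscs, then the $(K+w)$-contraction in the proof of Lemma \ref{lem:gap}(2) gives the sum of their two classes, so $\Delta$ is good. By induction, every member of $\mathcal D$ is good. Applying this to a triangle and its complement proves the claim.

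It follows that $H_1(\Omega^R_{p,p};\Q)\to H_1(\Omega M;\Q)$ is onto. The Pontryagin algebra $H_*(\Omega M;\Q)$ is the quotient of the free associative algebra on $b_2$ generators of degree one by a single quadratic relation; see \cite{BB}. Its dimensions $h_j$ therefore satisfy $h_0=1$, $h_1=b_2$ and $h_j\geq b_2h_{j-1}-h_{j-2}$. Since $b_2\geq3$, induction gives $h_j\geq2h_{j-1}$, so $h_s\geq2^s\geq m$. The group $H_s(\Omega M;\Q)$ is spanned by products of $s$ classes of degree one, so it comes from $\Omega_{p,p}^{sR}$. Append a minimizing geodesic from $p$ to $q$ and apply Lemma \ref{lem:morse}. This gives $m$ geodesics of length at most $sR+d\leq10s^2w$.
\end{proof}

\end{document}
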